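\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\Reset}{\mathsf{Reset}}

\title{Robust Resettable Streaming by Plain Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A resettable stream raises the values of keys and sets them back to zero.
Cohen, Gribelyuk, Nelson, and Stemmer proved that its cardinality, sum, and
Bernstein statistics can be tracked against an adaptive adversary, with
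prefix-max error, in polylogarithmic space. Their proof builds three sketches
and relies on the tree mechanism and the generalization theorem of
differential privacy.

We give a short elementary proof with a single sketch. The sketch keeps an
independent Bernoulli sample for each of a few dyadic blocks of increments and
reports a scaled sum of exact sample sizes. A block is used only once it can
no longer grow. From then on, the adversary controls how much of the block is
deleted, but gains nothing by choosing which part. The proof covers every
nondecreasing concave statistic, improves the space bounds, and also gives a
robust sum sketch in the ReLU model.
\end{abstract}

\section{Introduction}

A streaming sketch summarizes a changing collection of key-value pairs
$(x,v_x)$ in little memory, and uses the summary to estimate a statistic
\[
  F:=\sum_x f(v_x).
\]
In the \emph{resettable model}, all values start at zero and there are two
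kinds of updates:
\begin{itemize}
\item $\Inc(x,\Delta)$ adds $\Delta>0$ to $v_x$ (zero increments can be
  ignored).
\item $\Reset(P)$ zeroes the value of each key selected by the predicate $P$.
\end{itemize}
Throughout, $T\ge2$ is a given bound on the number of increments. The number
of resets is unlimited.

\paragraph{Frequency statistics.}
We call $F$ a \emph{concave statistic} if $f:[0,\infty)\to[0,\infty)$ is
nondecreasing and concave, with $f(0)=0$. A jump at $0$ is allowed. Examples
are cardinality, $f(v)=\mathbf 1\{v>0\}$, and sum, $f(v)=v$. Every Bernstein
function $f(v)=\int_0^\infty a(s)(1-e^{-vs})\,ds$ also qualifies, because it
is a nonnegative mixture of the functions $1-e^{-vs}$. This includes $v^q$
for $0<q<1$, $\ln(1+v)$, and soft caps. Hard caps $\min\{v,c\}$ are concave
but not Bernstein.

Concavity gives $f(cv)\le cf(v)$ for $c\ge1$. We exclude the trivial case
$f\equiv0$, so that $f(v)>0$ for all $v>0$.

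\paragraph{Prefix-max accuracy.}
Write $F_t$ for the statistic after $t$ updates and
$M_t:=\max_{t'\le t}F_{t'}$. Relative error requires linear space in this
model \citep{PCVM24}, so the goal is an estimate with
\begin{equation}\label{eq:goal}
  |\hat F_t-F_t|\le\eps M_t\qquad\text{for all }t.
\end{equation}

\subsection{The Adaptive Streaming Model}

An adaptive adversary sees $\hat F_1,\dots,\hat F_{t-1}$ before it chooses
update $t$. It knows the algorithm and has unlimited computing power, but does
not see the sketch's memory or coins. A sketch is \emph{robust} if
\eqref{eq:goal} holds with probability at least $1-\delta$ against every such
adversary.

The main theorem of \citet{CGNS26} states that cardinality, sum, and Bernstein
statistics have robust sketches of $\poly(\eps^{-1},\log(T/\delta))$ bits.
Their proof, the only earlier one we know of, hides the sample behind noise
and treats the three statistics in turn.

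\begin{question}\label{q:main}
Does one elementary sampling argument give robustness for all these
statistics?
\end{question}

\subsection{Main Contribution}

The answer to Question~\ref{q:main} is yes.

\begin{theorem}[Robust resettable concave statistics]\label{thm:main}
Fix a concave statistic and $\eps,\delta\in(0,1)$. There is a sketch that, on
any adaptive stream with at most $T$ increments and any number of resets,
satisfies \eqref{eq:goal} with probability at least $1-\delta$. It stores
\[
  O\!\left(\frac1{\eps^2}\,\log T\,\log\frac T\delta\right)
\]
records, each consisting of a key and four numbers. If keys have $\kappa$ bits
and increments lie in a given range $[\Delta_{\min},\Delta_{\max}]$ with
$\Delta_{\max}/\Delta_{\min}\le\poly(T)$, then $O(\kappa+\log(T/\eps))$ bits
per record suffice.
\end{theorem}

This contains the theorem of \citet{CGNS26}. Their sketches also store keys,
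with the key length left implicit. The polynomial range is a hypothesis of
their Bernstein theorem and is implicit in their analysis of the sum. We use
it only to count bits, and for cardinality it is not needed, since every
$\Delta$ can be replaced by $1$. We regard $f$ as a fixed function that the
sketch can evaluate.

The explicit bounds improve as well. For cardinality, they store
$O(\eps^{-2}\log^{3/2}T\log(T/\delta))$ keys. For the sum, they use
$O(\eps^{-2}\log^{11/2}T\log^2(1/\delta))$ bits, counting $O(\log T)$ bits per
key or counter; with the same convention we use
$O(\eps^{-2}\log^2T\log(T/\delta))$ bits. For general Bernstein statistics,
their analysis gives $\eps^{-5}\,\mathrm{polylog}(T/\delta)$.

\subsection{Review of Prior Work}

Sampling sketches that support deletions against a non-adaptive adversary are
due to \citet{GLH07}, \citet{CCD12}, and \citet{PCVM24}. \citet{LNSW25} treat
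frequency moments, and estimate the sum by sampling insertions and checking
which ones are later erased.

\citet{CGNS26} obtain robustness in three stages. For cardinality, they pass
the sample size through the tree mechanism \citep{DNPR10,CSS11} and apply the
generalization theorem of differential privacy \citep{DFHPRR15,BNSSSU21}. For
the sum, they split a sample-and-hold estimator into protected and unprotected
parts and switch among copies at different scales. For Bernstein statistics,
they reduce to these two cases by discretizing the Laplace-transform method of
\citet{Cohen17}. We use none of these steps. We share with their work, and
with the non-adaptive sketches, the device of lowering the sampling rate as
the estimate grows.

Several of our ingredients are known. The dyadic blocks are the logarithmic
method of \citet{BS80}. Keeping a sketch unused until it is needed is the idea
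behind sketch switching \citep{BJWY22}. Trees of independent sketches appear
in robust merge-and-reduce \citep{BHMSSZ21}, in difference estimators
\citep{WZ21}, and in robust turnstile algorithms \citep{GLWYZ26}.
\citet{GJKWXZ26} also use the fact that the sketch of an unfinished block does
not affect the answers. (Turnstile algorithms do not directly handle resets,
which do not specify the amount to subtract.) Writing $f(v_x)$ as a
telescoping sum over the updates to $x$ goes back to \citet{AMS99}, and
thinning a sample as such marginal terms shrink also appears in
\citet{Haj26}. What we add is the way these pieces are combined, and the
comparison in Lemma~\ref{lem:ideal}, which lets a block answer any number of
adaptive queries without noise, rounding, or switching.

\subsection{Overview and Road Map}

Section~\ref{sec:count} gives a fixed-rate sketch that counts \emph{tokens},
which arrive in batches and are deleted adaptively. Its analysis, in
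Appendix~\ref{app:count}, replaces the samples by independent random walks.
Section~\ref{sec:concave} reduces every concave statistic to token counting.
The reduction is deterministic, and it expresses resets, diminishing returns,
and rate adjustments all as token deletions. Appendix~\ref{app:concave}
completes the proof of Theorem~\ref{thm:main}. The only outside results we use
are Markov's inequality and its maximal form for supermartingales.

\section{Robust Counting with Deletions}\label{sec:count}

A \emph{token stream} maintains a set of live tokens, initially empty. Each
step deletes an arbitrary set of live tokens and then may add a \emph{batch},
which is a finite, possibly empty, set of new tokens. There are at most $T$
batches and any number of steps. Let $N$ be the number of live tokens.

\subsection{The Standard Sketch and Its Vulnerability}

The standard sketch samples each token with probability $p$ and uses the
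sample size to estimate $pN$. As \citet{CGNS26} observe, an adversary can add
tokens one at a time and delete those that raise the estimate. The sample then
stays empty while $N$ grows.

\paragraph{Intuition.}
This attack watches a sample while tokens enter it. Watching tokens leave is
much less useful. It reveals something about the deleted tokens, but the
survivors remain indistinguishable from each other. We therefore report the
size of a sample only after its last token has arrived.

\subsection{Robustification}

Number the batches $1,2,\dots$, and let $h:=\lfloor\log_2T\rfloor+1$. For
$b\in[T]$, let $\ell(b)$ be the largest power of two dividing $b$.
\emph{Block} $b$ consists of the batches
\[
  B_b:=\{b-\ell(b)+1,\dots,b\}.
\]
Blocks of equal length are disjoint, so each batch lies in at most $h$ blocks.
Define
\[
  D(0):=\emptyset,\qquad D(n):=\{n\}\cup D(n-\ell(n)).
\]
The blocks in $D(n)$ partition $[n]$. There is one for each $1$ in the binary
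expansion of $n$, so $|D(n)|\le h$. For example, $D(13)=\{8,12,13\}$ gives the
parts $\{1,\dots,8\}$, $\{9,\dots,12\}$, and $\{13\}$.

When $n$ batches have arrived, block $b$ is \emph{waiting} if $b>n$,
\emph{current} if $b\in D(n)$, and \emph{retired} otherwise. Clearing the
trailing ones of $n-1$ gives $n-\ell(n)$, so $D(n)\subseteq D(n-1)\cup\{n\}$.
Hence a retired block stays retired. A block becomes current when its last
batch arrives, and afterwards it can only lose tokens.

\begin{algorithm}[ht]
\caption{Robust Token Counting (fixed $p$)}\label{alg:count}
\DontPrintSemicolon
\textbf{State:} $n\gets0$; samples $S_b\gets\emptyset$ (only nonempty samples
are stored)\;
\ForEach{step}{
  remove the deleted tokens from all samples\;
  \If{a batch arrives}{
    $n\gets n+1$; discard the samples of retired blocks\;
    \ForEach{new token and each $b\in[T]$ with $n\in B_b$}{
      add the token to $S_b$ with probability $p$, using a fresh coin\;
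    }
  }
  report $C:=\sum_{b\in D(n)}|S_b|$\;
}
\end{algorithm}

\begin{theorem}[Robust token counting]\label{thm:count}
Let $p,\eta,\delta\in(0,1)$ and $\Lambda:=2h\ln3+2\ln(2T/\delta)$. On any
adaptive token stream, with probability at least $1-\delta$,
Algorithm~\ref{alg:count} satisfies both of the following.
\begin{enumerate}
\item[(a)] After every step, $|C-pN|\le\eta\,pN+\Lambda/\eta$.
\item[(b)] After every step that adds a batch, the samples of the waiting
  blocks have total size at most $2h\,pN+\Lambda$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:count}.

\section{Robust Resettable Concave Sketch}\label{sec:concave}

We divide $F$ among the increments so that the share of each increment can
only fall.

\begin{definition}[Weight of an increment]
Let $\Inc(x_i,\Delta_i)$ be the $i$th increment. Its \emph{weight} is
$w_i:=0$ if $x_i$ has been reset since. Otherwise
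\[
  w_i:=f(r_i+\Delta_i)-f(r_i),
\]
where $r_i$ is the total of the later increments to $x_i$ so far.
\end{definition}

\begin{lemma}[Weights only decrease]\label{lem:weights}
The weights are nonnegative and sum to $F$ at all times. Each $w_i$ starts at
$f(\Delta_i)$ and never increases.
\end{lemma}

\begin{proof}
The weights are nonnegative because $f$ is nondecreasing. The weights of the
increments to $x$ since its last reset telescope to $f(v_x)-f(0)=f(v_x)$.
Finally, $r_i$ starts at $0$ and only grows, and $f(r+\Delta)-f(r)$ is
nonincreasing in $r$ by concavity.
\end{proof}

\paragraph{From weights to tokens.}
With $\Lambda$ as in Theorem~\ref{thm:count}, set
\[
  \eta:=\eps/5,\qquad p:=1/T,\qquad
  k:=\lceil2\Lambda/\eta^2\rceil=O(\eps^{-2}\log(T/\delta)).
\]
The sketch keeps a \emph{scale} $\mu$, initially $0$. On $\Inc(x,\Delta)$, it
replaces $\mu$ by the least integer power of two that is at least
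$\max\{\mu,\hat F,f(\Delta)\}$, where $\hat F$ is the previous estimate. For
integers $j\ge1$, declare that
\begin{equation}\label{eq:live}
  \text{token }(i,j)\text{ is live}\quad\Longleftrightarrow\quad
  j\le kT\,w_i/\mu .
\end{equation}
Since $w_i$ never increases and $\mu$ never decreases, the tokens of increment
$i$ arrive together, as batch $i$, and afterwards can only be deleted. So
\eqref{eq:live} defines a token stream with one step per update.

\paragraph{Adjustable-rate sketch.}
We run Algorithm~\ref{alg:count} on this token stream and report
$\hat F:=\mu C/k$. A token $(i,j)\in S_b$ is stored as the record
$(b,j,x_i,\Delta_i,r_i)$, which is enough to tell when it is deleted.
Algorithm~\ref{alg:main} spells out the result. It is the sketch of
Theorem~\ref{thm:main}, and is analyzed in Appendix~\ref{app:concave}.

\begin{algorithm}[ht]
\caption{Robust Resettable Concave Sketch}\label{alg:main}
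\DontPrintSemicolon
\textbf{State:} $n\gets0$; $\mu\gets0$; $\hat F\gets0$; records
$(b,j,y,d,r)$, initially none\;
\ForEach{update}{
  \uIf{$\Reset(P)$}{
    discard the records whose key $y$ satisfies $P$\;
  }
  \ElseIf{$\Inc(x,\Delta)$}{
    $n\gets n+1$;
    $\mu\gets2^{\lceil\log_2\max\{\mu,\hat F,f(\Delta)\}\rceil}$\;
    set $r\gets r+\Delta$ in each record with $y=x$\;
    discard each record with $b$ retired or $j>kT\,(f(r+d)-f(r))/\mu$\;
    \ForEach{integer $1\le j\le kTf(\Delta)/\mu$ and each $b\in[T]$ with
      $n\in B_b$}{
      store $(b,j,x,\Delta,0)$ with probability $1/T$, using a fresh coin\;
    }
  }
  report $\hat F\gets(\mu/k)\cdot\#\{\text{records with }b\in D(n)\}$\;
}
\end{algorithm}

\paragraph{Partial decrements.}
The ReLU model also allows decrements $v_x\gets\max\{0,v_x-z\}$ with $z>0$.
\citet{CGNS26} ask for a robust sum sketch in that model. The same argument
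gives one (Appendix~\ref{app:relu}).

\begin{corollary}[Robust ReLU sum]\label{cor:relu}
On adaptive ReLU streams with at most $T$ increments, the sum has a robust
sketch with $O(\eps^{-2}\log T\log(T/\delta))$ records. For integer updates
bounded by $\poly(T)$, each record takes $O(\kappa+\log T)$ bits.
\end{corollary}

\section{Conclusion}

Robustness for concave statistics follows from two facts. The statistic is a
sum of weights that only decrease, and a uniform sample of a shrinking set
stays uniform when only its size is revealed. The first fact fails for our
weights when $f$ is super-linear, and also for nonlinear concave $f$ under
partial decrements, so we do not settle those cases. We also do not know
whether the factor $\log T$ spent on waiting samples is necessary.

\appendix

\section{Analysis of the Fixed-Rate Token Counter}\label{app:count}

We may fix the adversary's coins and assume that it is deterministic. Let
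$N_b$ be the number of live tokens from the batches in $B_b$, so that
$N=\sum_{b\in D(n)}N_b$.

\subsection{Replacing the samples by random walks}

We compare two experiments. In the \emph{real} experiment we run
Algorithm~\ref{alg:count}, and after each step we show the adversary $|S_b|$
for every current block $b$. These numbers determine $C$, so this can only
help the adversary.

In the \emph{ideal} experiment we draw independent $\mathrm{Bernoulli}(p)$
coins $\xi_{b,j}$ in advance, for $b\in[T]$ and $j\ge1$, and let
$X_b(m):=\sum_{j=1}^m\xi_{b,j}$. The adversary is shown $X_b(N_b)$ in place of
$|S_b|$. In both experiments, the \emph{transcript} is the sequence of steps
and numbers shown.

\begin{lemma}[Only the number of deletions matters]\label{lem:ideal}
The transcript has the same distribution in the two experiments. In both,
conditioned on any finite transcript, the coins of the waiting blocks are
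still independent $\mathrm{Bernoulli}(p)$ variables.
\end{lemma}

\begin{proof}
In the real experiment, the \emph{ground set} of block $b$ is its set of live
tokens. In the ideal experiment, let the ground set be $[N_b]$ and put
$S_b:=\{j\in[N_b]:\xi_{b,j}=1\}$. In both, the ground set has $N_b$ elements,
it only shrinks while the block is current, and the number shown is $|S_b|$.

Define the \emph{state} of a waiting block to be its coins, and the state of a
current block to be $S_b$. We claim that in either experiment, conditioned on
the transcript so far:
\begin{quote}
The states of the non-retired blocks are independent. The coins of a waiting
block are i.i.d.\ $\mathrm{Bernoulli}(p)$. The sample of a current block is
uniform among the subsets of its ground set that have the size last shown.
\end{quote}
This holds at the start. Given the transcript, the next step is fixed, and so
are the new ground sets. Blocks that retire play no further role. For the
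others there are three cases.
\begin{enumerate}
\item \emph{The block keeps waiting.} It shows nothing, and any coins it gains
  are fresh.
\item \emph{The block becomes current.} Its sample is a Bernoulli sample of a
  fixed ground set. The size shown is $\mathrm{Binomial}(N_b,p)$, and given
  this size the sample is uniform.
\item \emph{The block stays current.} Its sample was a uniform $c$-subset of
  an $m$-set, and is now intersected with a fixed $m'$-subset. Each
  $c'$-subset of the latter arises with the same probability,
  \[
    \binom{m-m'}{c-c'}\Big/\binom mc .
  \]
  So the distribution of the size shown depends only on $(m,m',c)$, and given
  this size the sample is uniform.
\end{enumerate}
Each number shown depends on a single block, so conditioning on these numbers
keeps the blocks independent. This proves the claim by induction. The three
cases also give the joint distribution of the next numbers shown, given the
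transcript, and it is the same in both experiments.
\end{proof}

\subsection{Bounding a random walk}

We use the maximal inequality of \citet{Ville39}: a nonnegative
supermartingale with $Y_0=1$ satisfies $\Pr[\sup_mY_m>u]\le1/u$ for all $u>0$.

\begin{lemma}[Deviation at all lengths]\label{lem:walk}
Let $Z_b:=\sup_{m\ge0}\bigl(\eta\,|X_b(m)-pm|-\eta^2pm\bigr)$. Then
$\E\,e^{Z_b/2}\le3$.
\end{lemma}

\begin{proof}
For $\lambda=\pm\eta$ and $\xi\sim\mathrm{Bernoulli}(p)$ we have
$\E\,e^{\lambda(\xi-p)}\le e^{p(e^\lambda-1-\lambda)}\le e^{p\eta^2}$. Hence
$\exp\bigl(\lambda(X_b(m)-pm)-\eta^2pm\bigr)$ is a nonnegative supermartingale
in $m$ that starts at $1$. The maximal inequality, applied to both signs,
gives $\Pr[Z_b>z]\le2e^{-z}$. Therefore
$\E\,e^{Z_b/2}\le1+\int_1^\infty2u^{-2}\,du=3$.
\end{proof}

\subsection{Proof for the token counter}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
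We show that each part fails with probability at most $\delta/2$.

\medskip\noindent\textbf{Accuracy.}
Whether (a) holds is determined by the transcript, so by
Lemma~\ref{lem:ideal} we may work in the ideal experiment. There the $Z_b$ are
independent. For each fixed $n\in[T]$, Lemma~\ref{lem:walk} and Markov's
inequality give
\[
  \Pr\Bigl[\sum_{b\in D(n)}Z_b>\Lambda\Bigr]\le3^he^{-\Lambda/2}
  =\frac{\delta}{2T}.
\]
So with probability at least $1-\delta/2$, all $T$ of these sums are at most
$\Lambda$. Then at every step, whatever the numbers $N_b$ are,
\[
  |C-pN|\le\sum_{b\in D(n)}|X_b(N_b)-pN_b|
  \le\sum_{b\in D(n)}\Bigl(\eta\,pN_b+\frac{Z_b}\eta\Bigr)
  \le\eta\,pN+\frac\Lambda\eta .
\]

\medskip\noindent\textbf{Waiting samples.}
In the real experiment, condition on any transcript whose last step adds batch
$n$. Each live token lies in at most $h$ blocks. By Lemma~\ref{lem:ideal}, the
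total size $W$ of the waiting samples is a sum of at most $hN$ independent
$\mathrm{Bernoulli}(p)$ variables. Thus
$\E\,e^W\le(1+(e-1)p)^{hN}\le e^{2hpN}$, and
\[
  \Pr[W>2h\,pN+\Lambda]\le e^{-\Lambda}\le\frac\delta{2T}.
\]
Averaging over these transcripts and summing over $n\in[T]$ proves (b).
\end{proof}

\section{Analysis of the Adjustable-Rate Concave Sketch}\label{app:concave}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each step of the token stream \eqref{eq:live} is determined by the updates so
far and the earlier values of $C$. So an adversary for
Algorithm~\ref{alg:main}, together with the rule for $\mu$, is an adversary
for Algorithm~\ref{alg:count}. We work on the event of
Theorem~\ref{thm:count}, which has probability at least $1-\delta$. The rest
of the proof is deterministic. A subscript $t$ denotes a value after update
$t$.

\medskip\noindent\textbf{Error in terms of the scale.}
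Once an increment has arrived, $N=\sum_i\lfloor kTw_i/\mu\rfloor$. This sum
has at most $T$ terms and $p=1/T$, so Lemma~\ref{lem:weights} gives
\begin{equation}\label{eq:round}
  kF/\mu-1\le pN\le kF/\mu .
\end{equation}
By Theorem~\ref{thm:count}(a) and the choice of $k$,
\[
  |C-kF/\mu|\le\eta kF/\mu+\Lambda/\eta+1\le\eta kF/\mu+\eta k .
\]
Multiplying by $\mu/k$ gives
\begin{equation}\label{eq:error}
  |\hat F_t-F_t|\le\eta\,(F_t+\mu_t).
\end{equation}
This also holds before the first increment, when all terms are zero.

\medskip\noindent\textbf{Accuracy.}
We show by induction that $\mu_t\le4M_t$. This is true for $t=0$, and remains
true if $\mu$ does not change. If $\mu$ changes, then update $t$ is some
$\Inc(x,\Delta)$ and
\[
  \mu_t<2\max\{\hat F_{t-1},f(\Delta)\}.
\]
Here $f(\Delta)\le F_t$ by Lemma~\ref{lem:weights}. Also
$\hat F_{t-1}\le(1+5\eta)M_{t-1}\le2M_t$ by \eqref{eq:error} and the induction
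hypothesis. So $\mu_t\le4M_t$, and \eqref{eq:error} yields
\[
  |\hat F_t-F_t|\le5\eta M_t=\eps M_t\qquad\text{for all }t.
\]

\medskip\noindent\textbf{Space bound.}
Only increments create records, and they do so after all discards. It
therefore suffices to count records just after an update $t$ of the form
$\Inc(x,\Delta)$. By \eqref{eq:error} and the rule for $\mu$,
\[
  (1-\eta)F_{t-1}\le\hat F_{t-1}+\eta\mu_{t-1}\le(1+\eta)\mu_t ,
\]
so $F_{t-1}\le2\mu_t$. Lemma~\ref{lem:weights} gives
$F_t\le F_{t-1}+f(\Delta)\le3\mu_t$, and then $pN\le3k$ by \eqref{eq:round}.
By Theorem~\ref{thm:count}, the current blocks hold at most
$3(1+\eta)k+\Lambda/\eta\le4k$ records and the waiting blocks hold at most
$6hk+\Lambda$. The total is at most
\[
  (6h+5)k=O(\eps^{-2}\log T\log(T/\delta)).
\]

\medskip\noindent\textbf{Counting bits.}
Suppose the increments lie in $[\Delta_{\min},\Delta_{\max}]$, with ratio at
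most $\poly(T)$. Round each one up to a multiple of $\eps\Delta_{\min}/3$, and
run the sketch with accuracy $\eps/3$. Rounding multiplies each $v_x$, and
hence $F$, by a factor in $[1,1+\eps/3]$. The total error is thus at most
$\frac\eps3(1+\frac\eps3)M_t+\frac\eps3M_t\le\eps M_t$. In units of
$\eps\Delta_{\min}/3$, all values, including the fields $d$ and $r$, are
integers of $O(\log(T/\eps))$ bits.

If $k>T$, we can store all nonzero values within the stated bound. Otherwise
$b,n\le T$ and $j\le kT$ take $O(\log T)$ bits. A nonzero scale is a power of
two between $f(\Delta_{\min})$ and
$4Tf(2\Delta_{\max})\le\poly(T)f(\Delta_{\min})$, so it has $O(\log T)$
possible values. The estimate $\hat F$ can be recomputed from $\mu$ and the
records.

Finally, the space bounds hold in every execution if the sketch halts whenever
it would exceed them. This never happens on the event above.
\end{proof}

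\subsection{Incorporating partial decrements}\label{app:relu}

\begin{proof}[Proof of Corollary~\ref{cor:relu}]
We let a decrement cancel the most recent increments first, as the counters of
\citet{GLH07} and \citet{CCD12} do. View $v_x$ as the height of a stack. An
increment adds a layer of thickness $\Delta$, and a decrement by $z$ removes
thickness $\min\{z,v_x\}$ from the top. Let $w_i$ be the remaining thickness
of layer $i$. These weights satisfy Lemma~\ref{lem:weights} with $f(v)=v$.

In a record of layer $i$, let $d=w_i$ and let $r$ be the thickness above the
layer. Increments are processed as in Algorithm~\ref{alg:main}. A decrement of
$x$ by $z$ updates each record with key $x$ by
\[
  (d,r)\gets\bigl((d-(z-r)^+)^+,\ (r-z)^+\bigr),
  \qquad u^+:=\max\{u,0\},
\]
and discards the record if $j>kTd/\mu$. This again implements
Algorithm~\ref{alg:count} on the token stream \eqref{eq:live}. The bounds on
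the error and on the number of records used no property of the weights beyond
Lemma~\ref{lem:weights}, so they apply unchanged. With integer updates bounded
by $\poly(T)$, the fields $d$ and $r$ take $O(\log T)$ bits without rounding.
\end{proof}

\end{document}
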